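\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Alg}{\mathsf{ShortcutByAncestors}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\title{Diameter-Reducing Shortcuts by Counting Ancestors:\\ A Short Proof of the Kogan--Parter Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{shortcut set} lowers the diameter of a digraph by adding edges of its transitive closure. Kogan and Parter [SODA'22] proved that every $n$-vertex digraph can be brought to diameter $D$ with $\Ot(n^2/D^3+(n/D)^{3/2})$ such edges, and that these edges can be found in randomized time $\Ot(n^\omega)$.

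We give a short, self-contained proof of this theorem, including its running time. The idea is to group the vertices by their number of ancestors. One algorithm, with one random step, covers all values of $D$. It needs no chain decomposition, no two-hop shortcuts for paths and no concentration bound. Replacing the random step by a greedy one gives a deterministic polynomial-time construction of size $O(n^2/D^3+(n/D)^{3/2})$, with no logarithmic factor.
\end{abstract}

\section{Introduction}
The cost of a parallel or distributed search in a digraph $G$ grows with its \emph{diameter}, the largest finite distance between two vertices. Thorup \cite{Tho92} proposed to lower this cost by adding a \emph{shortcut set}: a small set of edges $(u,v)$ such that $u$ already reaches $v$. The basic extremal problem is to determine how many such edges are needed for a target diameter $D$.

Connecting all reachable pairs in a random vertex sample, an idea that goes back to Ullman and Yannakakis \cite{UY91}, uses $\Ot(n^2/D^2)$ edges.\footnote{We write $\Ot(\cdot)$ for bounds up to a factor $\log^{O(1)}n$, and $\Ot(n^\omega)$ for the time to multiply two $n\times n$ matrices.} Berman, Raskhodnikova and Ruan \cite{BRR10} removed the logarithms by a greedy argument. Kogan and Parter \cite{KP22a} obtained the first polynomial improvement, taking the diameter achievable with $\Ot(n)$ edges from $n^{1/2}$ down to $n^{1/3}$. Their exponents are still the best known. In the other direction, a line of work started by Hesse \cite{Hes03} shows that $O(n)$ edges may leave diameter $\Omega(n^{1/4})$ \cite{BH23,VXX24}.

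We know of two approaches to the upper bound. The original one \cite{KP22a} splits the transitive closure into chains and antichains by a theorem of Grandoni et al.\ \cite{GIL21}, shortcuts each chain to diameter two \cite{Ras10}, and joins sampled vertices to sampled chains. For $D>n^{1/3}$, a second algorithm runs the first on an auxiliary graph built from a further sample. The later fast, deterministic and low-communication versions \cite{KP22b,KP23,BDH26,BS26} also rest on chain covers. The other approach, due to Bals et al.\ \cite{BBB25}, avoids chain covers: it repeatedly adds the edge that most reduces the sum of the distances exceeding $D$. This rule is very simple, but its analysis requires a potential-reduction lemma about the overlaps in a consistent family of shortest paths, and it does not give the $\Ot(n^\omega)$ running time. This suggests the following question.

\begin{question}
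Can the Kogan--Parter theorem be proved without covering the graph by paths or studying how paths overlap?
\end{question}

\subsection{Our Contribution.}
We give such a proof of the main theorem of \cite{KP22a}, in the following explicit form.

\begin{thm}[The Kogan--Parter Tradeoff]\label{thm:main}
There is an $\Ot(n^\omega)$-time randomized algorithm that, given an $n$-vertex digraph $G$ and an integer $1\le D\le n$, returns a shortcut set $H$ of size
\[
|H|=\begin{cases}
O\big((n^2/D^3)\log n\big), & \text{for } D\le n^{1/3},\\
O\big((n/D)^{3/2}\log n\big), & \text{for } D> n^{1/3},
\end{cases}
\]
such that $G\cup H$ has diameter at most $D$ with probability at least $1-n^{-2}$.
\end{thm}

The only outside results we use are the textbook algorithms for transitive closure and strong components, and they matter only for the running time. One more paragraph removes the logarithm from the size bound.

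\begin{thm}[Shortcuts without Logarithmic Factors]\label{thm:nolog}
For every $n$-vertex digraph $G$ and integer $1\le D\le n$, one can compute in deterministic polynomial time a shortcut set $H$ of size $O(n^2/D^3+(n/D)^{3/2})$ such that $G\cup H$ has diameter at most $D$.
\end{thm}

In particular, $O(n)$ edges suffice for diameter $O(n^{1/3})$. The best earlier bound that we know for this diameter is $O(n\log^* n)$ edges \cite{BBB25}.

\subsection{Shortcutting by Counting Ancestors.}
We outline the argument for an acyclic graph and target diameter $O(D)$, where $D=n^{1/3}$. A long $u$-$v$ path is shortcut by any of the $D^2$ pairs that join one of its first $D$ vertices to one of its last $D$ vertices. So it suffices to sample reachable pairs at rate $\Theta(\log n/D^2)$, which is the classical $\Ot(n^2/D^2)$ bound. We sample at the same rate from a pool of only $n^2/D$ pairs.

Split the vertices into $D$ layers, so that within a layer the ancestor counts differ by less than $n/D$. From each vertex $y$, follow edges backwards inside its layer for as long as possible, and call the endpoint the \emph{root} $\rho(y)$. Add the at most $n$ edges $(\rho(y),y)$. The pool consists of the pairs $(x,y)$ such that $x$ reaches $y$ but not $\rho(y)$. There are fewer than $n/D$ of these for each $y$.

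Now trace a path backwards from $v$ to $u$, and let $y$ be the current vertex. If $u$ reaches $\rho(y)$, we jump to $\rho(y)$. The next step leaves the layer for good, so this happens at most $D$ times. If $u$ does not reach $\rho(y)$, then no vertex of the path does, so the pool contains $(x,y)$ for \emph{every} $x$ that precedes $y$ on the path. Hence, if the path is long, the pool still contains $D^2$ pairs that shortcut it.

\paragraph{Relation to earlier ideas.}
Joining a prefix to a suffix at random is the argument of \cite{UY91}. Our pool plays the role of the $O(n^2/D)$ possible edges from a vertex to its first reachable vertex on a chain in \cite{KP22a}. The monotonicity of ancestor sets along a path, and their size as a measure of progress, are central to the algorithms of Fineman \cite{Fin18} and of Jambulapati, Liu and Sidford \cite{JLS19}. The charging argument for Theorem~\ref{thm:nolog} is that of \cite{BRR10}, applied to the smaller pool. The new ingredients are the definition of the pool and the backward walk (Lemma~\ref{lem:path}).

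\subsection{Preliminaries.}
Let $G=(V,E)$ be a digraph on $n$ vertices. The \emph{ancestor set} $A(y)$ consists of all vertices that reach $y$, including $y$ itself. The transitive closure $G^\star=\{(x,y) : x\in A(y),\ x\ne y\}$ can be computed in $\Ot(n^\omega)$ time by repeated Boolean squaring. A shortcut set is a subset of $G^\star$. We write $\dist_G(u,v)$ for the least number of edges on a $u$-$v$ path, and $\diam(G)$ for its largest finite value. A DAG is a digraph without directed cycles.

\medskip
\noindent\textbf{Roadmap.} Sec.~\ref{sec:main} proves Theorem~\ref{thm:main}, and Sec.~\ref{sec:nolog} proves Theorem~\ref{thm:nolog}.

\section{Simple Diameter Shortcutting Algorithms}

\subsection{Reducing to Any Diameter $D$.}\label{sec:main}
We first dispose of cycles. The following is a variant of the folklore in-tree/out-tree reduction (see, e.g., \cite{BL24}) that spends no shortcut edges. Passing to a DAG on copies of the vertices is also the idea of the DAG projections of Haeupler, Jiang and Saranurak (see \cite{BDH26}).

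\begin{prop}\label{prop:dag}
Given an $n$-vertex digraph $G$, one can build in linear time a $2n$-vertex DAG $G'$ with the following property. Every shortcut set $H'$ for $G'$ yields, in linear time, a shortcut set $H$ for $G$ with $|H|\le |H'|$ and $\diam(G\cup H)\le\diam(G'\cup H')$.
\end{prop}
\begin{proof}
Make two copies $v^-,v^+$ of every vertex. In each strong component, choose a vertex $c$, a spanning in-tree to $c$ and a spanning out-tree from $c$. Put the in-tree on the minus copies and the out-tree on the plus copies, and add $(c^-,c^+)$. For every edge $(x,y)$ between different components, add $(x^+,y^-)$. The resulting graph $G'$ is acyclic, and $u^-$ reaches $v^+$ whenever $u$ reaches $v$ in $G$. Erasing signs maps each edge of $G'$ to an edge of $G$ or to a loop. So we obtain $H$ from $H'$ by erasing signs and discarding loops.
\end{proof}

Doubling $n$ changes our bounds only by a constant factor, so from now on $G$ is a DAG. We also assume $D\ge 6$, since otherwise $H=G^\star$ is small enough. The algorithm uses three positive integers,
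\[
k=\min\Big\{\lfloor D/6\rfloor,\ \big\lceil\sqrt{n/D}\,\big\rceil\Big\},\qquad
r=\Big\lfloor \frac{D}{6k}\Big\rfloor,\qquad t=2kr .
\]
Note that $D/6\le t\le D/3$.

\begin{mdframed}
\begin{center}\textbf{Algorithm $\Alg$}\end{center}
\textbf{Input:} A DAG $G$ on $n$ vertices and an integer $6\le D\le n$.\\
\textbf{Output:} The shortcut set $H=H_1\cup H_2$.
\begin{enumerate}
\item Put each vertex $y$ in \emph{layer} $\lceil k|A(y)|/n\rceil\in\{1,\dots,k\}$. Every vertex that has an in-neighbor in its own layer picks one, arbitrarily, as its parent. This defines a forest. Let $\rho(y)$ be the root of the tree containing $y$.

\item Split the vertices into $r$ classes by their depth in the forest modulo $r$. Let $H_1$ consist of the edges $(\rho(y),y)$ for the non-roots $y$ in a smallest class.

\item Let $K=\{(x,y) : x\in A(y)\setminus A(\rho(y))\}$. Let $H_2$ consist of $s=\lceil 4n^2\ln n/(kt^2)\rceil$ independent uniform draws from $K$ (none if $K$ is empty).
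\end{enumerate}
\end{mdframed}

\paragraph{Running Time.}
Given $G^\star$, the layers, the forest, $H_1$ and a list of $K$ can all be computed directly in $O(n^2)$ time. There are $\Ot(n^2)$ draws. The total time is therefore $\Ot(n^\omega)$.

\paragraph{Edge Bound.}
We have $A(\rho(y))\subseteq A(y)$, and the sizes of these sets differ by less than $n/k$ because $y$ and $\rho(y)$ share a layer. Hence
\begin{equation}\label{eq:pool}
|K|\le n^2/k .
\end{equation}
The choice of $k$ gives $k\le 2\sqrt{n/D}$ and $1/k\le 12/D+\sqrt{D/n}$, so
\begin{equation}\label{eq:size}
\frac nr+\frac{n^2}{kt^2}
=O\Big(\frac{nk}{D}+\frac{n^2}{kD^2}\Big)
=O\Big(\frac{n^2}{D^3}+\Big(\frac nD\Big)^{3/2}\Big).
\end{equation}
Thus $|H|\le n/r+s$ is at most $O(\log n)$ times the last bound. Its first term dominates exactly when $D\le n^{1/3}$, which gives both cases of Theorem~\ref{thm:main}.

\paragraph{Diameter Bound.}
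Since $H_1\subseteq G^\star$, the graph $G\cup H_1$ is acyclic. Ancestor sets grow along its paths, so layers never decrease. Moreover,
\begin{equation}\label{eq:root}
\dist_{G\cup H_1}(\rho(y),y)\le r\qquad\text{for every } y\in V .
\end{equation}
Indeed, either the tree path from $\rho(y)$ to $y$ has fewer than $r$ edges, or one of its last $r$ vertices received an edge from $\rho(y)$ in Step~(2).

\begin{lem}\label{lem:path}
For every $(u,v)\in G^\star$ there is a $u$-$v$ path $P$ in $G\cup H_1$ on which all but at most $t$ vertices $y$ have the following property: $(x,y)\in K$ for every vertex $x$ that precedes $y$ on $P$.
\end{lem}
\begin{proof}
We build $P$ backwards from the single vertex $v$, keeping its first vertex reachable from $u$. Alternate the following two moves.
\begin{itemize}
\item[(a)] Let $y$ be the first vertex of $P$. If $u$ reaches $\rho(y)$, prepend a $\rho(y)$-$y$ path with at most $r$ edges (possibly none), using \eqref{eq:root}. Call this path a \emph{root segment}.
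\item[(b)] If $P$ now starts at $u$, stop. Otherwise, prepend the last edge of some path in $G$ from $u$ to the first vertex of $P$.
\end{itemize}
By acyclicity, the process stops with a $u$-$v$ path. Each root segment lies within one layer, and all in-neighbors of its root lie in lower layers. So there is at most one root segment per layer, and together they contain at most $k(r+1)\le t$ vertices.

Any other vertex $y$ of $P$ failed the test in (a), that is, $u$ does not reach $\rho(y)$. Let $x$ precede $y$ on $P$. Then $x$ reaches $y$. Since $u$ reaches $x$, the vertex $x$ cannot reach $\rho(y)$. Thus $(x,y)\in K$.
\end{proof}

Fix $(u,v)\in G^\star$ and its path $P$, which does not depend on the random draws. If $P$ has fewer than $3t\le D$ vertices, it is already short enough. Otherwise, let $X$ be its first $t$ vertices. By Lemma~\ref{lem:path}, its last $2t$ vertices include a set $Y$ of $t$ vertices with $X\times Y\subseteq K$. Any one edge of $X\times Y$, together with $P$, gives a $u$-$v$ path with at most $3t\le D$ edges. By \eqref{eq:pool}, the probability that $H_2$ misses $X\times Y$ is
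\[
\big(1-t^2/|K|\big)^{s}\le \exp(-skt^2/n^2)\le n^{-4}.
\]
A union bound over the at most $n^2$ pairs $(u,v)$ proves Theorem~\ref{thm:main}. \qed

\subsection{Removing the Logarithmic Factor.}\label{sec:nolog}
\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
As before, let $G$ be a DAG and $D\ge6$. It suffices to achieve diameter $2D$: for a target of at least $12$ we halve the target first, and for a smaller one we return $G^\star$.

Run Steps~(1) and~(2), and set $H=H_1$. While some $(u,v)\in G^\star$ has $\dist_{G\cup H}(u,v)>6t$, take $P$, $X$ and $Y$ for this pair as above. Add to $H$ the edge from the last vertex of $X$ to the first of the last $2t$ vertices of $P$.

Before this addition, every pair in $X\times Y$ was at distance more than $3t$, since otherwise $\dist_{G\cup H}(u,v)\le t+3t+2t$. After it, every such pair is at distance at most $3t$. Distances never increase, so each pair of $K$ crosses this threshold at most once. The loop therefore adds at most $|K|/t^2\le n^2/(kt^2)$ edges, each in polynomial time. It ends with $\diam(G\cup H)\le 6t\le 2D$, and \eqref{eq:size} bounds $|H|$.
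\end{proof}

\end{document}
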